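\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bul}{\bullet}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dimv}{\underline{\dim}\,}
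\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\bsm}{\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}}

\begin{document}

\title[Partial flags and cluster characters]
{Partial flags, cluster characters\\ and the trace pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a preprojective algebra, let $w$ be an element of the associated
Weyl group, and let $\cC_w$ be the category of $\LL$-modules attached to $w$.
Gei{\ss}, Leclerc and Schr\"oer proved that the function $\vph_X$, which counts
flags of submodules of $X\in\cC_w$, is equal to the Fu--Keller cluster character
of $X$ with respect to any reachable cluster-tilting module $T$.
We give a short, self-contained proof, valid for every cluster-tilting module.
An exchange relation for the functions $\vph_X$ is obtained by taking traces of
block triangular matrices, and the theorem follows by induction on
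$\dim\Ext^1_\LL(T,X)$. The proof uses neither the Chamber Ansatz nor mutations,
and it quotes no multiplication theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip2mm


\section{Introduction and main results}

\subsection{}
A cluster variable in the coordinate ring of a unipotent cell can be computed
from a module $X$ over a preprojective algebra in two ways.
One can count flags of submodules of $X$, following Lusztig \cite{L} and
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS11}.
One can also choose a cluster-tilting module $T$ and count submodules of
$\Ext^1(T,X)$, following Caldero and Chapoton \cite{CC}, Palu \cite{P1}, and
Fu and Keller \cite{FK}.
In both cases, to count means to take Euler characteristics.
The central result of \cite{GLS12} says that the two answers agree for every
$X$, rigid or not. The description of generic bases and of the twist
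automorphism in that paper both rest on it.
The aim of this note is to derive this result from linear algebra.

\subsection{}\label{setup}
We keep the setting of \cite{GLS12}.
Let $\LL$ be the preprojective algebra of a finite acyclic quiver $Q$, and let
$S_i$ be the one-dimensional module at the vertex $i$.
Fix a Weyl group element $w$ and a reduced expression $\ii=(i_r,\ldots,i_1)$
of $w$. A \emph{flag} of a $\LL$-module $X$ is a chain of submodules
\[
X_\bul=(0=X_r\subseteq\cdots\subseteq X_1\subseteq X_0=X)
\quad\text{with}\quad X_{l-1}/X_l\cong S_{i_l}^{a_l}\quad(1\le l\le r).
\]
Its \emph{weight} is $\wt(X_\bul):=\ba=(a_r,\ldots,a_1)$.
The flags of weight $\ba$ form a projective variety $\F_{\ii,\ba,X}$.
The product of one-parameter subgroups
$\underline{x}_\ii(\bt)=x_{i_r}(t_r)\cdots x_{i_1}(t_1)$ is a birational
parametrization of the unipotent cell $N^w$, and the regular function
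$\vph_X$ on $N^w$ is determined by
\begin{equation}\label{phi}
\vph_X(\underline{x}_\ii(\bt))=\sum_{\ba\in\N^r}\chi(\F_{\ii,\ba,X})\,\bt^\ba,
\end{equation}
see \cite[Proposition~6.1]{GLS11}.
We identify the function field of $N^w$ with $\C(t_1,\ldots,t_r)$, and
$\vph_X$ with the polynomial \eqref{phi}.

Let $\cC_w$ be the category of nilpotent $\LL$-modules introduced in
\cite{BIRS}, with the conventions of \cite[Section~2.4]{GLS11}.
It consists of the factor modules of direct sums of copies of a module $V_\ii$,
which has a flag by construction, and it is closed under extensions.
We need nothing else about it.
A module $T\in\cC_w$ is \emph{cluster-tilting} if for $X\in\cC_w$ we have
$\Ext^1_\LL(T,X)=0$ exactly when $X\in\add(T)$.
Let $T=T_1\oplus\cdots\oplus T_r$ be a basic cluster-tilting module, and put
\[
\cE_T:=\End_\LL(T)^{\rm op},\qquad
B:=\left((\dim\Hom_\LL(T_k,T_l))_{k,l}\right)^{-t},\qquad
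h(X):=(\dim\Hom_\LL(T_k,X))_k .
\]
Here $-t$ stands for the inverse transpose, and vectors are rows.
For $\bg,\bd\in\Z^r$ write $\vph_T^\bg:=\prod_k\vph_{T_k}^{g_k}$ and
$\hat\vph_T^{\bd}:=\vph_T^{\bd B^t}$.
The \emph{cluster character} of $X\in\cC_w$ is the rational function
\begin{equation}\label{theta}
\theta^T_X:=\vph_T^{h(X)B}\sum_{\bd\in\N^r}
\chi\bigl(\Gr^{\cE_T}_\bd(\Ext^1_\LL(T,X))\bigr)\,\hat\vph_T^{\bd},
\end{equation}
where $\Gr^{\cE_T}_\bd$ denotes the variety of $\cE_T$-submodules with
dimension vector $\bd$.
(The action of $\cE_T$ on $\Ext^1_\LL(T,X)$ factors through the stable
endomorphism algebra, so this is the formula of \cite[Section~1.4]{GLS12}.
In Section~\ref{defined} we check that $B$ is a well-defined integer matrix and
that $\vph_{T_k}\neq0$.)

\begin{THM}\label{THM1}
Let $T$ be any basic cluster-tilting module in $\cC_w$. Then
\[
\theta^T_X=\vph_X
\]
for all $X\in\cC_w$. In particular, $\theta^T_X$ lies in the cluster algebra
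$\C[N^w]$ of regular functions on $N^w$.
\end{THM}

This is \cite[Theorem~4]{GLS12}, where $T$ is assumed to be reachable from
$V_\ii$ by mutations.

\subsection{}
For $\eps\in\Ext^1_\LL(X,Y)$ let $E_\eps$ be the middle term of the
corresponding sequence $0\to Y\to E_\eps\to X\to0$.
Traces define a perfect pairing $\pair{-,-}$ between $\Ext^1_\LL(X,Y)$ and
$\Ext^1_\LL(Y,X)$, see Section~\ref{reminder}. Put
\[
H_\eps:=\{\eta\in\Ext^1_\LL(Y,X)\mid\pair{\eps,\eta}=1\}.
\]
The tool for Theorem~\ref{THM1} is the following exchange relation, in which
the integral is taken with respect to the Euler characteristic.

\begin{THM}\label{THM2}
For all nilpotent $\LL$-modules $X,Y$ and all $\eps\in\Ext^1_\LL(X,Y)$ we have
\[
\vph_X\vph_Y=\vph_{E_\eps}+\int_{\eta\in H_\eps}\vph_{E_\eta}.
\]
In particular, $\eps=0$ gives $\vph_X\vph_Y=\vph_{X\oplus Y}$.
\end{THM}

Both theorems come from the same observation.
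Let $L$ be a subspace of $\Ext^1_\LL(X,Y)$, with annihilator $L^\perp$ in
$\Ext^1_\LL(Y,X)$. Then $H_\eps\cap L^\perp$ is empty if $\eps\in L$, and is a
non-empty affine space otherwise. Hence
\begin{equation}\label{alt}
\chi(H_\eps\cap L^\perp)=
\begin{cases}
0&\text{if }\eps\in L,\\
1&\text{if }\eps\notin L.
\end{cases}
\end{equation}
For Theorem~\ref{THM2} we take for $L$ the space of extensions compatible with
a pair of flags. For Theorem~\ref{THM1} we apply Theorem~\ref{THM2} to
$0\neq\eps\in\Ext^1_\LL(T_k,X)$, and take for $L$ the $k$th component of a
submodule $U$ of $\Ext^1_\LL(T,X)$. The first term of the exchange relation
then counts the submodules containing $\eps$, and the integral counts the others.

\subsection{}
Let us compare this with earlier work.
The original proof \cite[Sections~3--6]{GLS12} first treats one special
cluster-tilting module, by means of an isomorphism between flag varieties and
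quiver Grassmannians and of the Chamber Ansatz. It then moves to other
cluster-tilting modules by mutation, using the theory of quivers with potential
\cite{BIRSm,DWZ}. Those intermediate results have their own interest; we neither
use nor reprove them.

A second proof can be assembled from more recent literature.
Fei \cite[Lemma~1.3]{F} shows that a multiplicative function satisfying the
full multiplication formula of Caldero--Keller type \cite{CK} is determined by
its non-zero values on the summands of one cluster-tilting object.
That formula holds for $\vph$ by \cite[Theorem~1]{GLS07}, and for $\theta^T$ by
Palu \cite{P2} and Keller, Plamondon and Qin \cite[Theorem~3.6]{KPQ}.
Together these results give Theorem~\ref{THM1}, again without reachability.
This is the argument closest to ours. Our induction on $\dim\Ext^1_\LL(T,X)$ is
the one in Fei's lemma, and it goes back to Assem, Dupont and Schiffler
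\cite[Theorem~6.13]{ADS} and to \cite[Theorem~4.1]{KPQ}.

The difficulty of that route lies in the two multiplication theorems, and our
contribution is to dispense with both.
For $\theta^T$ we need no such theorem, and hence no triangulated categories
and no constructibility of cones: two exact sequences and \eqref{alt} suffice.
For $\vph$ we prove Theorem~\ref{THM2} from the definition.
Its shape is that of the refined formula of \cite{KPQ} for a one-dimensional
space of extensions. Its proof keeps two ideas of \cite{CK,GLS07}, namely that
the lifts of a pair of flags form an affine space (see also
\cite[Lemma~4.4]{L}), and that compatible extensions in opposite directions are
orthogonal. In \cite{GLS07} the orthogonality is obtained from diagrams
involving the extension groups of all the steps of the flags.
We work with cocycles instead, where it becomes a remark about triangular
matrices.

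\subsection{}
Section~\ref{reminder} recalls the description of extensions by cocycles.
Theorem~\ref{THM2} is proved in Section~\ref{flags}, and Theorem~\ref{THM1} in
Section~\ref{characters}.

\subsection{Notation}
The ground field is $\C$, modules are finite-dimensional, and $\chi$ is the
Euler characteristic with compact support.
A function $f$ from a variety $V$ to $\C(t_1,\ldots,t_r)$ is
\emph{constructible} if it has finitely many values and constructible fibres.
We then set $\int_Vf:=\sum_\lambda\chi(f^{-1}(\lambda))\,\lambda$.
We use the standard Fubini theorem for this integral \cite{M,J}: if a map
$\pi\colon V\to V'$ is a morphism on each piece of a finite partition of $V$
into locally closed subsets, then $v'\mapsto\int_{\pi^{-1}(v')}f$ is
constructible, and its integral over $V'$ is $\int_Vf$.

Let $\F_X$ be the disjoint union of the varieties $\F_{\ii,\ba,X}$, so that
$\vph_X=\int_{\F_X}\bt^{\wt(X_\bul)}$.
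Similarly, $\Gr(M)$ is the disjoint union of the varieties
$\Gr^{\cE_T}_\bd(M)$. The pullback and the pushout of an extension class $\eps$
are written $\eps f$ and $g\eps$.


\section{Reminder on extensions}\label{reminder}

The material of this section is well known, see \cite[Lemma~1]{CB} and
\cite{GLS07}. We include the computation because we need it at the level of
cocycles.

\subsection{Cocycles}
The double quiver of $Q$ has an involution $\alpha\mapsto\alpha^*$ reversing
the arrows. Put $\sigma(\alpha):=1$ and $\sigma(\alpha^*):=-1$ for each arrow
$\alpha$ of $Q$. Sums over $\alpha$ run over all arrows of the double quiver.
A $\LL$-module is a graded space $X=\bigoplus_iX(i)$ with linear maps
$X(\alpha)\colon X(i)\to X(j)$ for $\alpha\colon i\to j$, such that
$\sum_\alpha\sigma(\alpha)X(\alpha^*)X(\alpha)=0$.

For $\LL$-modules $X$ and $Y$ set
\[
C^0(X,Y):=\bigoplus_i\Hom_\C(X(i),Y(i)),\qquad
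C^1(X,Y):=\bigoplus_{\alpha\colon i\to j}\Hom_\C(X(i),Y(j)).
\]
Define $d\colon C^0(X,Y)\to C^1(X,Y)$ and $\mu\colon C^1(X,Y)\to C^0(X,Y)$ by
\[
(dz)_\alpha:=Y(\alpha)z-zX(\alpha),\qquad
\mu(c):=\sum_\alpha\sigma(\alpha)
\bigl(Y(\alpha^*)c_\alpha+c_{\alpha^*}X(\alpha)\bigr).
\]
The maps
\begin{equation}\label{Ec}
(y,x)\longmapsto\bigl(Y(\alpha)y+c_\alpha x,\ X(\alpha)x\bigr)
\end{equation}
make $Y\oplus X$ into a $\LL$-module if and only if $c$ lies in
$Z(X,Y):=\Ker\mu$. Every extension of $X$ by $Y$ has this form, and two of them
are equivalent if and only if their cocycles differ by some $dz$. Thus
\[
\Ext^1_\LL(X,Y)=Z(X,Y)/dC^0(X,Y).
\]

\subsection{The trace pairing}
The formula
\[
\pair{c,c'}:=\sum_\alpha\sigma(\alpha)\tr(c'_{\alpha^*}c_\alpha)
\]
defines a perfect pairing of $C^1(X,Y)$ with $C^1(Y,X)$, and
$\pair{c',c}=-\pair{c,c'}$. For $z\in C^0(X,Y)$ we have
\[
\pair{dz,c'}=\sum_\alpha\sigma(\alpha)
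\tr\bigl((c'_{\alpha^*}Y(\alpha)-X(\alpha)c'_{\alpha^*})z\bigr)
=\tr(\mu(c')z),
\]
as one sees by exchanging $\alpha$ and $\alpha^*$ in the terms with a minus
sign. Therefore
\begin{equation}\label{perp}
\bigl(dC^0(X,Y)\bigr)^\perp=Z(Y,X),
\end{equation}
and likewise with $X$ and $Y$ exchanged. So we get a perfect pairing of
$\Ext^1_\LL(X,Y)$ with $\Ext^1_\LL(Y,X)$.
Pullback and pushout are given by composing cocycles with homomorphisms.
Hence the cyclic invariance of the trace yields
\begin{equation}\label{natural}
\pair{\eps f,\eta}=\pair{\eps,f\eta}
\qquad\text{and}\qquad
\pair{g\eps,\eta}=\pair{\eps,\eta g}
\end{equation}
for all homomorphisms $f,g$ for which these expressions are defined.


\section{Partial flags in extensions}\label{flags}

\subsection{Compatible extensions}
Let $X_\bul\in\F_X$ and $Y_\bul\in\F_Y$. For $j=0,1$ let
$F^j(X_\bul,Y_\bul)\subseteq C^j(X,Y)$ be the subspace of elements all of whose
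components map $X_l$ into $Y_l$ for every $l$. Define
\[
L(X_\bul,Y_\bul)\subseteq\Ext^1_\LL(X,Y)
\]
to be the image of $Z(X,Y)\cap F^1(X_\bul,Y_\bul)$.
Thus the class of a cocycle $c$ lies in $L(X_\bul,Y_\bul)$ if and only if
$c\in F^1(X_\bul,Y_\bul)+dC^0(X,Y)$.
The set of triples $(\eps,X_\bul,Y_\bul)$ with $\eps\in L(X_\bul,Y_\bul)$ is
constructible, being the image of a closed subset of
$Z(X,Y)\times\F_X\times\F_Y$.

In the next two proofs we choose a decomposition of graded spaces
$X=X^1\oplus\cdots\oplus X^r$ with $X_l=\bigoplus_{p>l}X^p$, and similarly for
$Y$. Both $X^p$ and $Y^p$ are concentrated at the vertex $i_p$.

\begin{Lem}\label{lift}
For $\eps\in\Ext^1_\LL(X,Y)$ we have
\[
\vph_{E_\eps}=\int_{\{(X_\bul,Y_\bul)\,\mid\,\eps\in L(X_\bul,Y_\bul)\}}
\bt^{\wt(X_\bul)+\wt(Y_\bul)}.
\]
\end{Lem}

\begin{proof}
Write $E_\eps=Y\oplus X$ as in \eqref{Ec}, for a cocycle $c$.
Projecting a flag $E_\bul$ to $X$ and intersecting it with $Y$ gives a pair
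$(X_\bul,Y_\bul)$ with $\wt(E_\bul)=\wt(X_\bul)+\wt(Y_\bul)$.
This map $\F_{E_\eps}\to\F_X\times\F_Y$ is a morphism on each subset where
$\wt(Y_\bul)$ is constant. We compute its fibre over a pair $(X_\bul,Y_\bul)$.

The chains of graded subspaces inducing this pair are the chains
\[
E^z_l:=\{(y+zx,\,x)\mid y\in Y_l,\ x\in X_l\},\qquad z\in C^0(X,Y).
\]
Indeed, given such a chain $E_\bul$, define $z$ on $X^p$ by lifting $X^p$ to
$E_{p-1}$. Two elements $z$ give the same chain if and only if they agree modulo
$F^0(X_\bul,Y_\bul)$. By \eqref{Ec}, the arrow $\alpha$ maps $E^z_l$ into itself
if and only if $(c+dz)_\alpha$ maps $X_l$ into $Y_l$.
If all $E^z_l$ are submodules, they form a flag, since $E^z_{l-1}/E^z_l$ is
concentrated at $i_l$ and $Q$ has no loops.
So $z\mapsto E^z_\bul$ is a bijective morphism from
\[
\{z\in C^0(X,Y)\mid c+dz\in F^1(X_\bul,Y_\bul)\}\big/F^0(X_\bul,Y_\bul)
\]
onto the fibre. This set is a non-empty affine space if
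$\eps\in L(X_\bul,Y_\bul)$, and is empty otherwise. Now apply Fubini's theorem.
\end{proof}

\begin{Lem}\label{orth}
We have $L(Y_\bul,X_\bul)=L(X_\bul,Y_\bul)^\perp$.
\end{Lem}

\begin{proof}
Decompose the elements of $C^1(X,Y)$ into blocks $X^p\to Y^q$, and those of
$C^1(Y,X)$ into blocks $Y^q\to X^p$. Blocks with $p=q$ are always zero, because
$Q$ has no loops. Hence $F^1(X_\bul,Y_\bul)$ is the sum of the blocks with
$p<q$, and $F^1(Y_\bul,X_\bul)$ is the sum of the blocks with $p>q$.
The trace pairs the block $X^p\to Y^q$ only with the block $Y^q\to X^p$. So
$F^1(X_\bul,Y_\bul)^\perp=F^1(Y_\bul,X_\bul)$, and with \eqref{perp} we get
\[
\bigl(F^1(X_\bul,Y_\bul)+dC^0(X,Y)\bigr)^\perp=F^1(Y_\bul,X_\bul)\cap Z(Y,X).
\]
Thus a class lies in $L(X_\bul,Y_\bul)$ if and only if it is orthogonal to
$L(Y_\bul,X_\bul)$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM2}}
By Lemma~\ref{lift} and Fubini's theorem, the function
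$\eta\mapsto\vph_{E_\eta}$ is constructible, and
\[
\int_{\eta\in H_\eps}\vph_{E_\eta}
=\int_{\F_X\times\F_Y}\chi\bigl(H_\eps\cap L(Y_\bul,X_\bul)\bigr)\,
\bt^{\wt(X_\bul)+\wt(Y_\bul)}.
\]
By Lemma~\ref{orth} and \eqref{alt}, this is the integral of
$\bt^{\wt(X_\bul)+\wt(Y_\bul)}$ over the pairs with
$\eps\notin L(X_\bul,Y_\bul)$. By Lemma~\ref{lift}, the remaining pairs
contribute $\vph_{E_\eps}$. The integral over all pairs is $\vph_X\vph_Y$.
\qed

\subsection{An example}
Let $Q$ be of type $\mathsf{A}_3$ with middle vertex $2$, and let
$\ii=(1,2,1,3,2,1)$, as in \cite[Section~4.4]{GLS12}.
We display modules by their radical layers.
Take $X=S_2$ and $Y=S_1\oplus S_3$, and choose $\eps\in\Ext^1_\LL(X,Y)\cong\C^2$
with both components non-zero. Then $E_\eps={\bsm&2\\1&&3\esm}$, and $H_\eps$
is an affine line. At two of its points $E_\eta$ is ${\bsm1\\2\esm}\oplus S_3$
and ${\bsm3\\2\esm}\oplus S_1$, respectively. On their complement, which has
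Euler characteristic $-1$, it is ${\bsm1&&3\\&2\esm}$.
With the terms in this order, Theorem~\ref{THM2} reads
\begin{multline*}
(t_2+t_5)(t_1+t_4+t_6)t_3
=t_2t_3(t_4+t_6)+t_3(t_1t_2+t_1t_5+t_4t_5)\\
+t_3t_5(t_1+t_4+t_6)-t_3t_5(t_1+t_4).
\end{multline*}


\section{The cluster character}\label{characters}

For $v\in\Z^r$ put $y^v:=\vph_T^{vB}$. Then $y^{v+v'}=y^vy^{v'}$.
By the definition of $B$, the vector $h(T_k)B$ is the $k$th unit vector, so
\begin{equation}\label{yT}
y^{h(T_k)}=\vph_{T_k}.
\end{equation}

\subsection{Rewriting the character}
We first bring \eqref{theta} into the form used by Fu and Keller.
This is the usual comparison of index and coindex, see \cite{P1,FK}.

Let $X\in\cC_w$, and let $U$ be a submodule of $\Ext^1_\LL(T,X)$.
A basis of $U$ defines an extension $0\to X\to E\to T^m\to0$ in $\cC_w$.
Its connecting map $\Hom_\LL(T,T^m)\to\Ext^1_\LL(T,X)$ has image $U$, and
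$\Ext^1_\LL(T,T)=0$. Hence
\begin{equation}\label{quot}
\Ext^1_\LL(T,E)\cong\Ext^1_\LL(T,X)/U.
\end{equation}
For $U=\Ext^1_\LL(T,X)$ we get $E\in\add(T)$. This construction and its dual,
which starts from a basis of $\Ext^1_\LL(X,T)$, give exact sequences
\begin{equation}\label{res}
0\to X\to A^0\to A^1\to0
\qquad\text{and}\qquad
0\to A_1\to A_0\to X\to0
\end{equation}
with $A^0,A^1,A_0,A_1\in\add(T)$.

\begin{Lem}\label{rewrite}
For $X\in\cC_w$ we have
\[
\theta^T_X=\int_{U\in\Gr(\Ext^1_\LL(T,X))}y^{h(X)-\dimv U}.
\]
\end{Lem}

\begin{proof}
We have to show that $\bd B^t=-\bd B$ for $\bd=\dimv U$.
By \eqref{quot}, it is enough to do this for $\bd=\dimv\Ext^1_\LL(T,X)$, for
all $X\in\cC_w$. By the trace pairing, this vector is also
$\dimv\Ext^1_\LL(X,T)$. Put $h^*(A):=(\dim\Hom_\LL(A,T_k))_k$.
Applying $\Hom_\LL(T,-)$ and $\Hom_\LL(-,T)$ to both sequences \eqref{res}, we
obtain
\begin{align*}
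\bd&=h(A_0)-h(A_1)-h(A^0)+h(A^1),\\
-\bd&=h^*(A_0)-h^*(A_1)-h^*(A^0)+h^*(A^1).
\end{align*}
For $A\in\add(T)$, both $h(A)B$ and $h^*(A)B^t$ are the vector of multiplicities
of the $T_k$ in $A$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{THM1}}
Let $X\in\cC_w$ and $M:=\Ext^1_\LL(T,X)$. We show by induction on $\dim M$ that
\begin{equation}\label{goal}
\vph_X=\int_{U\in\Gr(M)}y^{h(X)-\dimv U}.
\end{equation}
If $M=0$, then $X\in\add(T)$, and \eqref{goal} follows from \eqref{yT} and the
multiplicativity of $\vph$.

Otherwise choose $k$ and a non-zero element $\eps$ of the component
$M(k)=\Ext^1_\LL(T_k,X)$ of $M$. Theorem~\ref{THM2} gives
\begin{equation}\label{exch}
\vph_{T_k}\vph_X=\vph_{E_\eps}+\int_{\eta\in H_\eps}\vph_{E_\eta}.
\end{equation}
All the middle terms occurring here lie in $\cC_w$.

\noindent(a)\,
Apply $\Hom_\LL(T,-)$ to $0\to X\to E_\eps\to T_k\to0$. We get an exact sequence
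\[
0\to\Hom_\LL(T,X)\to\Hom_\LL(T,E_\eps)\to\Hom_\LL(T,T_k)\to M
\to\Ext^1_\LL(T,E_\eps)\to0.
\]
The image of the connecting map is the submodule $U_\eps\neq0$ of $M$ generated
by $\eps$. Hence
\[
\Ext^1_\LL(T,E_\eps)\cong M/U_\eps
\qquad\text{and}\qquad
h(E_\eps)=h(T_k)+h(X)-\dimv U_\eps.
\]
The submodules of $M/U_\eps$ are the $U/U_\eps$ with $\eps\in U(k)$.
So the induction hypothesis and \eqref{yT} give
\begin{equation}\label{first}
\vph_{E_\eps}=\vph_{T_k}\int_{\{U\in\Gr(M)\,\mid\,\eps\in U(k)\}}
y^{h(X)-\dimv U}.
\end{equation}

\noindent(b)\,
Let $\eta\in H_\eps$. The sequence $0\to T_k\to E_\eta\to X\to0$ stays exact
under $\Hom_\LL(T,-)$, so $h(E_\eta)=h(T_k)+h(X)$.
Applying $\Hom_\LL(-,T)$ instead, we get an exact sequence
\[
\Hom_\LL(T_k,T)\xrightarrow{\ f\mapsto f\eta\ }\Ext^1_\LL(X,T)
\longrightarrow\Ext^1_\LL(E_\eta,T)\longrightarrow0.
\]
Dualize it, using \eqref{natural}. This shows that the natural map
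$\Ext^1_\LL(T,E_\eta)\to M$ is injective, with image
\[
M_\eta:=\{m\in M\mid\pair{mf,\eta}=0\text{ for all }f\in\Hom_\LL(T_k,T)\}.
\]
For a submodule $U$ of $M$, the elements $mf$ with $m\in U$ and
$f\in\Hom_\LL(T_k,T)$ are exactly the elements of $U(k)$.
Thus $U\subseteq M_\eta$ if and only if $\eta\in U(k)^\perp$.
In particular $M_\eta\neq M$, since $\pair{\eps,\eta}=1$.
The induction hypothesis and \eqref{yT} give
\[
\vph_{E_\eta}=\vph_{T_k}\int_{\{U\in\Gr(M)\,\mid\,\eta\in U(k)^\perp\}}
y^{h(X)-\dimv U}.
\]
The condition $\eta\in U(k)^\perp$ is closed in $H_\eps\times\Gr(M)$.
We integrate over $\eta$ and use Fubini's theorem and \eqref{alt} with $L=U(k)$:
\begin{equation}\label{second}
\int_{\eta\in H_\eps}\vph_{E_\eta}
=\vph_{T_k}\int_{\{U\in\Gr(M)\,\mid\,\eps\notin U(k)\}}y^{h(X)-\dimv U}.
\end{equation}

Substituting \eqref{first} and \eqref{second} in \eqref{exch} and dividing by
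$\vph_{T_k}$, we obtain \eqref{goal}. By Lemma~\ref{rewrite}, the rational
function $\theta^T_X$ is therefore equal to the regular function $\vph_X$.
\qed

\subsection{The character is well defined}\label{defined}
Formula \eqref{theta} presupposes two facts. For reachable $T$ they belong to the
setting of \cite[Section~1.4]{GLS12}. We verify them for an arbitrary $T$, using
from the above only the sequences \eqref{res}.

\noindent(i)\,
\emph{The matrix $(\dim\Hom_\LL(T_k,T_l))_{k,l}$ is invertible over $\Z$.}
Let $\Gamma\subseteq\Z^r$ be the subgroup generated by the vectors $h(T_l)$.
By \eqref{res}, it contains $h(X)$ for all $X\in\cC_w$.
A simple $\cE_T$-module $S$ is the cokernel of $\Hom_\LL(T,f)$ for some map
$f\colon A'\to A$ in $\add(T)$. Let $K$ be the sum of the images of all maps
$T\to\Ker f$. Then $K$ is a factor module of some $T^m$, so $K\in\cC_w$, and
$\Hom_\LL(T,K)$ is the kernel of $\Hom_\LL(T,f)$. Hence
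$\dimv S=h(A)-h(A')+h(K)\in\Gamma$.
So $\Gamma$ contains all unit vectors.

\noindent(ii)\,
\emph{We have $\vph_X\neq0$ for all $X\in\cC_w$.}
Flags pass to direct sums and to factor modules, so $X$ has a flag.
Following \cite[Section~3]{GLS12}, put $X^-_0:=X$, and let $X^-_l$ be the
smallest submodule of $X^-_{l-1}$ whose quotient is concentrated at $i_l$.
By induction on $l$, every flag $X_\bul$ satisfies $X^-_l\subseteq X_l$.
Hence $X^-_\bul$ is a flag, and it is the only flag of its weight.
The corresponding coefficient of $\vph_X$ is $1$.


\end{document}
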